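# A short proof of the spiral asymptotics for the Taylor–Couette thin-film equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pernas-Castaño and Velázquez proved that nearly constant solutions of a thin-film model of two-fluid Taylor–Couette flow exist globally and approach a center manifold, on which they spiral to the constant at rate $t^{-1/2}$. We give a short, self-contained proof. It uses no center manifold theorem, no parabolic regularity theory and no higher-order energy estimates. The manifold is obtained by rotating a single solution, and it is $C^\infty$. We also correct the amplitude of the spiral.

## 1. The result

On $\mathbb T=\mathbb R/2\pi\mathbb Z$, consider

$$h_t+\partial_\theta\Big(\tfrac12h^2+h^3(\partial_\theta h+\partial_\theta^3h)\Big)=0. \tag{1}$$

The main results of [PV] are Theorem 5.1, on global well-posedness and stability near a constant $c>0$ in $H^4$, and Theorem 5.3, on the center manifold and the spiral. Numbering and comments refer to the 2019 arXiv version.

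The proof of global existence in [PV] combines a mollified local theory, parabolic smoothing, $H^4$–$H^6$ energy estimates and a continuity argument. The manifold and its attractivity then come from the quasilinear center manifold theorem [Mi, HI]. The same method is adapted to non-Newtonian films in [LPV], and related equations are studied in [LV, JLV]. I know of no other proof for (1).

### Notation

For real $f=\sum\hat f_ne^{inx}$, let $\|f\|_s^2=|\hat f_0|^2+\sum_{n\ge1}n^{2s}|\hat f_n|^2$. Let $H$ be the space of real mean-zero $H^4$ functions, with norm $\|\cdot\|=\|\cdot\|_4$ and open balls $B_\varepsilon$ about $0$. Primes denote $x$-derivatives.

Putting $h(\theta,t)=c+v(\theta-ct,t)$ turns (1) into

$$v_t=F(v):=-J(v)',\qquad J(v)=\tfrac12v^2+(c+v)^3(v'+v'''). \tag{2}$$

A *solution* is continuous in $H$ and $C^1$ in $L^2$. The linear part of $F$ is $L=-c^3(\partial_x^2+\partial_x^4)$, so $Le^{inx}=-\lambda_ne^{inx}$ with $\lambda_n=c^3n^2(n^2-1)$. Write

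$$[a]=ae^{ix}+\bar ae^{-ix},\qquad Pv=\hat v_1\in\mathbb C,\qquad Qv=v-[Pv],\qquad E_1=QH.$$

Then $PL=0$, and $e^L$ has norm $q_0=e^{-12c^3}$ on $E_1$. Fix $0<\mu<12c^3$ and put $q=e^{-\mu}\in(q_0,1)$. Unless stated otherwise, constants and smallness conditions depend only on $c$ and $\mu$. Smoothness on $\mathbb C$ is meant in the real sense. Finally, let

$$\Sigma_{C_0}(t)=\frac{2K}{\sqrt t}\cos(\,\cdot+\tilde K\log t+C_0),\qquad K=\sqrt{6c^3},\quad \tilde K=9c^2.$$

**Theorem.** *There are $\varepsilon,C>0$ and $\psi\in C^\infty(\mathbb C,E_1)$, with $\psi(0)=0$ and $D\psi(0)=0$, such that the following holds. Put $W(p)=[p]+\psi(p)$ and $\mathcal M=W(\mathbb C)$. Let $v_0\in B_\varepsilon$ and $\rho=\|v_0\|$.*

**(a)** *Equation (2) has a unique solution on $[0,\infty)$ with $v(0)=v_0$. The corresponding $h$ lies in $C([0,\infty);H^4)\cap C^1((0,\infty);H^4)$, and*

$$\|v(t)\|\le C\rho\,(1+\rho^2t)^{-1/2}.$$

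*The only solution that stays in $B_\varepsilon$ for all $t\in\mathbb R$ is $0$.*

**(b)** *If $v_0\in\mathcal M$, then $v(t)\in\mathcal M$ for all $t\ge0$. If also $v_0\ne0$, then, with $t_0=K^2/|Pv_0|^2$ and some $C_0=C_0(v_0)$,*

$$\|v(t)-\Sigma_{C_0}(t+t_0)\|\le \frac{C}{t+t_0}\qquad(t\ge0).$$

**(c)** *There is a solution $\tilde v$ on $\mathcal M$ with $\|\tilde v(0)\|\le\rho+C\rho^2$ and*

$$\operatorname{dist}(v(t),\mathcal M)\le\|v(t)-\tilde v(t)\|\le C\rho e^{-\mu t}\qquad(t\ge0).$$

**(d)** *Either $\|v(t)\|\le C\rho e^{-\mu t}$ for all $t\ge0$, or there are $C_0,C'$, depending on $v_0$, such that*

$$\|v(t)-\Sigma_{C_0}(t)\|\le C'/t\qquad(t\ge1). \tag{3}$$

*The second case occurs if $v_0\in\mathcal M\setminus\{0\}$, and also if $|Pv_0|>C\rho^2$.*

### Comparison with the statement in [PV]

Part (a) contains Theorem 5.1. Parts (a)–(d) give Theorem 5.3, including the center manifold properties listed in Theorem 5.2. The reduced equation and the invariance equation in that list are the $P$- and $Q$-components of $\frac d{dt}W(a)=F(W(a))$. Three points in the printed statement need care.

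1. **The amplitude.** The value printed in [PV] is $K=\sqrt{12c^3}$. It comes from the coefficient $1/(24c^3)$ in formula (5.7) there. The identity (5.8) that follows it requires $1/(12c^3)$; see (6) below.

2. **The constant in (3).** The datum $v_0=0$ must be excluded, and $C'$ cannot depend on $c$ alone. Otherwise, letting $v_0\to0$ would give $Kt^{-1/2}\le C'/t$ for all $t\ge1$. Part (b) is the uniform estimate.

3. **The neighbourhood.** The center manifold theorem places $v_0$ and $\tilde v(0)$ in one neighbourhood $\mathcal O$ of $0$. It does not assert that $\mathcal O$ is exactly a ball, although [PV] writes it as one. Here $v_0$ ranges over a ball, and $\tilde v(0)$ may lie slightly outside it. For a single neighbourhood, take $\tilde v=v$ when $v_0\in\mathcal M$, and put $\mathcal O=\{v_0\in B_\varepsilon:\tilde v(0)\in B_\varepsilon\}\supset B_{\varepsilon-C\varepsilon^2}$.

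### What is new

The main contribution is the proof, which rests on three simplifications.

- One application of the inverse function theorem deals with the quasilinear structure. Afterwards we iterate a smooth map on $H$, with no loss of derivatives.
- One estimate for a single time step gives both global stability and the spiral.
- The manifold is given by an explicit formula, so no fixed point is needed to construct it.

The only general tools are the inverse function theorem, the contraction principle, Gronwall's inequality and the fact that $H^1(\mathbb T)$ is an algebra of bounded functions. The decay bound in (a), the uniform bound in (b), the criterion in (d) and the $C^\infty$ regularity are by-products.

The quadratic corrector and the use of polar coordinates come from [PV]. The norm in §2 is of Chemin–Lerner type [CL], and the time-scaling parameter is Angenent's trick [An]. Working with a time-one map is classical [MM]. So is the freedom to choose the orbits on a center manifold, which underlies its non-uniqueness [Si]. Section 6 is a discrete form of the usual attraction argument [Ca].

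## 2. The flow for bounded time

**Lemma 1.** *For $v$ in a small ball $B\subset H$ about $0$, equation (2) has a unique solution $\Phi_t(v)$, $0\le t\le2$, starting at $v$. The map $(t,v)\mapsto\Phi_t(v)\in H$ is smooth on $(0,2)\times B$. Uniformly for $t\in[0,2]$ and $u,v\in B$, we have in $H$*

$$\Phi_t(u)-\Phi_t(v)=e^{tL}(u-v)+O\big((\|u\|+\|v\|)\|u-v\|\big), \tag{4}$$

$$\Phi_t(v)=v+O(\|F(v)\|_0). \tag{5}$$

*Proof. Existence.* For a real function $u$ whose Fourier coefficients are continuous on $[0,2]$, put $u_n^*=\max_t|\hat u_n(t)|$ and $u^*=\sum u_n^*e^{inx}$. Let $X^s$ be the Banach space with norm $\|u^*\|_s$, and let $\dot X^s$ be its mean-zero subspace. Dominated convergence gives $X^s\subset C([0,2];H^s)$.

The coefficients of $(uw)^*$ are bounded by those of $u^*w^*$. Hence $X^1$ is an algebra, and $F:X^4\to\dot X^0$ is a continuous polynomial.

Let $Y=\{u\in\dot X^4:u_t\in\dot X^0\}$, with its graph norm. The linear problem $u_t-Lu=f$, $u(0)=v$ is solved by

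$$\hat u_n(t)=e^{-\lambda_nt}\hat v_n+\int_0^te^{-\lambda_n(t-s)}\hat f_n(s)\,ds.$$

For $n\neq0$ this gives

$$u_n^*\le|\hat v_n|+\min(2,\lambda_n^{-1})f_n^*\le|\hat v_n|+Cn^{-4}f_n^*.$$

Thus $u\mapsto(u_t-Lu,u(0))$ is an isomorphism $Y\to\dot X^0\times H$. By the inverse function theorem, the polynomial map

$$(u,\sigma)\mapsto\big(u_t-\sigma F(u),\,u(0),\,\sigma\big)$$

is a local diffeomorphism at $(0,1)\in Y\times\mathbb R$. Write its inverse as $u=\Gamma(f,v,\sigma)$, and set $\Phi_t(v)=\Gamma(0,v,1)(t)$.

The first two derivatives of $\Gamma$ are bounded near $(0,0,1)$, and $D\Phi_t(0)=e^{tL}$. This gives (4). The constant path $v$ equals $\Gamma(-F(v),v,1)$, which gives (5).

*Uniqueness.* Let $u$ be the solution just constructed. We may assume $m=(c+u)^3\ge c^3/2$. The difference $w$ between $u$ and any other solution satisfies $w_t=-(m(w'+w''')+\beta w)'$, where $m$, $m'$ and $\beta$ are bounded on compact time intervals. Young's inequality and $\|w'\|_0^2\le\|w\|_0\|w''\|_0$ give

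$$\frac12\frac d{dt}\int w^2=\int\big(-m(w'')^2-m'w'w''+m(w')^2+\beta ww'\big)\le C\int w^2,$$

with $C$ depending on the two solutions. Gronwall's inequality gives uniqueness.

*Smoothness.* By uniqueness, $\Phi_{\sigma s}(v)=\Gamma(0,v,\sigma)(s)$ for fixed $s\in(0,2)$ and $\sigma$ near $1$. The right side is smooth in $(\sigma,v)$. ∎

Write $S=\Phi_1$. By uniqueness, the flow commutes with the rotations $x\mapsto x+\phi$.

## 3. One time step, and global existence

Define the approximate equilibrium

$$U(a)=[a]+be^{2ix}+\bar be^{-2ix},\qquad b=-\frac{ia^2}{12c^3}.$$

Since $U'+U'''=-6ibe^{2ix}+\text{c.c.}$, expanding the flux gives

$$J(U(a))=|a|^2+\Big\{\big(\tfrac12a^2-6ic^3b\big)e^{2ix}+(1-18ic^2)\,b\,(\bar ae^{ix}+ae^{3ix})+\text{c.c.}\Big\}+O(|a|^4) \tag{6}$$

in $H^1$. Our choice of $b$ removes the $e^{2ix}$ term. Therefore

$$\|F(U(a))\|_0=O(|a|^3),\qquad PF(U(a))=-\alpha|a|^2a+O(|a|^4), \tag{7}$$

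where

$$\alpha=\frac{1-18ic^2}{12c^3}=\frac{\frac12-i\tilde K}{K^2}.$$

Write each small $v\in H$ as $v=U(a)+z$, with $a=Pv$ and $z\in E_1$. Then $\|v\|$ is comparable to $|a|+\|z\|$. Let $a(t),z(t)$ be the corresponding coordinates of $\Phi_t(v)$.

**Lemma 2.** *For small $v$ and $0\le t\le1$,*

$$a(t)=a-t\alpha|a|^2a+O(|a|^4+\|v\|\|z\|),\qquad z(t)=e^{tL}z+O(|a|^3+\|v\|\|z\|).$$

*Proof.* The polynomial $PF:H\to\mathbb C$ has no linear term, so for small $u,w$,

$$PF(u)-PF(w)=O\big((\|u\|+\|w\|)\|u-w\|\big). \tag{8}$$

Let $u(t)=\Phi_t(U(a))$. By (5) and (7), $u(t)=U(a)+O(|a|^3)$. Then (7) and (8) give $\frac d{dt}Pu(t)=-\alpha|a|^2a+O(|a|^4)$. By (4),

$$\Phi_t(v)=u(t)+e^{tL}z+O(\|v\|\|z\|).$$

Applying $P$ gives the first formula. Subtracting $U(a(t))=U(a)+O(|a(t)-a|)$ gives the second. ∎

Put $\kappa=\frac12\operatorname{Re}\alpha>0$. Since $q_0<q$, Lemma 2 gives a constant $C_1>0$ such that, for small $v$,

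$$|a(1)|\le|a|-\kappa|a|^3+C_1\|v\|\|z\|,\qquad \|z(1)\|\le q\|z\|+C_1|a|^3. \tag{9}$$

**Proof of (a).** Let $N(v)=|a|+\eta\|z\|$ with $\eta=\kappa/(2C_1)$. By (9), there is $\gamma>0$ such that, for small $v$,

$$N(Sv)\le N(v)-\tfrac\kappa2|a|^3-\big(\eta(1-q)-C_1\|v\|\big)\|z\|\le N(v)-\gamma N(v)^3.$$

Since $N$ is comparable to the norm, all iterates $S^nv_0$ exist and stay small. While they are nonzero, $N^{-2}$ increases by at least $2\gamma$ at each step. This gives the decay bound at integer times, and (4) gives it in between.

By Lemma 1, the global solution is unique and is smooth in $(t,v_0)$ for $t>0$. If a solution stays in $B_\varepsilon$ for all real times, applying the decay bound from time $t-T$ gives $\|v(t)\|\le CT^{-1/2}$ for every $T>0$. Hence it vanishes.

Finally, for $t>0$, the identity $J(v)'=-v_t$ shows that $J(v)$ is continuous in $H^4$. Thus

$$v'''=(c+v)^{-3}\big(J(v)-\tfrac12v^2\big)-v'$$

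is continuous in $H^3$. It follows that $h_t=(v_t-cv')(\theta-ct,t)$ is continuous in $H^4$. ∎

## 4. Rotating one orbit

**The orbit.** Fix $A$ with $qA+C_1<A$. Suppose that $a\neq0$ is small and $\|z\|\le A|a|^3$. For $0\le t\le1$, Lemma 2 gives $a(t)=a(1+O(|a|^2))$ and $z(t)=O(|a|^3)$. By (9),

$$\|z(1)\|\le(qA+C_1)|a|^3\le A|a(1)|^3.$$

So $S$ preserves the conditions $a\ne0$ and $\|z\|\le A|a|^3$.

Now take $V(t)=\Phi_t(U(r))$, with $r>0$ small. This solution starts with $z=0$ and remains $O(r)$ by (a). Hence $a(t)=PV(t)$ never vanishes. Using (7) and (8), we obtain for all $t\ge0$

$$V=U(a)+O(|a|^3),\qquad \dot a=-\alpha|a|^2a+O(|a|^4), \tag{10}$$

with constants independent of $r$. Every rotation and forward time shift of $V$ also satisfies (10).

**The spiral.** For any of these solutions, write $a=Ky^{-1/2}e^{i\vartheta}$. The real and imaginary parts of $\dot a/a$ give

$$\dot y=1+O(y^{-1/2}),\qquad \dot\vartheta=\tilde K/y+O(y^{-3/2}).$$

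Fix $r$ so small that $\dot y\ge\frac12$, and put $\tau=t+y(0)=t+t_0$. Then $y\ge\tau/2$, so integrating the first equation gives $y=\tau+O(\tau^{1/2})$. The second equation becomes $\dot\vartheta=\tilde K/\tau+O(\tau^{-3/2})$. Therefore

$$|a|=K\tau^{-1/2}+O(\tau^{-1}),\qquad \vartheta=\tilde K\log\tau+C_0+O(\tau^{-1/2}).$$

The solution thus equals

$$[a]+O(|a|^2)=\Sigma_{C_0}(\tau)+O(\tau^{-1}). \tag{11}$$

**The manifold.** Return to $a(t)=PV(t)$. Since $\dot y\ge\frac12$, the modulus $|a(t)|$ decreases from $r$ to $0$ with negative derivative. So $(t,\phi)\mapsto a(t)e^{i\phi}$ is a diffeomorphism from $(0,\infty)\times\mathbb T$ onto $\{0<|p|<r\}$. Define

$$W\big(a(t)e^{i\phi}\big)=V(t)(\cdot+\phi)=\Phi_t\big(U(re^{i\phi})\big),\qquad W(0)=0,\qquad \psi=QW.$$

Then $W(p)=[p]+\psi(p)$. The map $\psi$ is smooth for $p\neq0$, and (10) gives $\psi(p)=O(|p|^2)$.

The image of $W$ is a union of forward orbits, and each nonzero one satisfies (11). This proves (b), once we know that $\psi$ is smooth at $0$.

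## 5. Smoothness at the origin

Let $g=PS\circ W$. By construction,

$$g\big(a(t)e^{i\phi}\big)=a(t+1)e^{i\phi},\qquad \psi\circ g=QS\circ W. \tag{12}$$

First, $Dg(p)\to I$ as $p\to0$. Indeed, $Dg$ sends $\dot a(t)e^{i\phi}$ and $ia(t)e^{i\phi}$ to the same expressions at time $t+1$. By (10), both $a(t+1)/a(t)$ and $\dot a(t+1)/\dot a(t)$ tend to $1$. Moreover, the two vectors stay uniformly transversal, because $\dot a/(ia)=i\alpha|a|^2(1+o(1))$ and $i\alpha\notin\mathbb R$.

We now show by induction on $k\ge1$ that the continuous function

$$m_k(t)=\max_{|p|=|a(t)|}\|D^k\psi(p)\|$$

is bounded on $[1,\infty)$. In this section, $O(1)$ and $o(1)$ refer to $t\to\infty$ and may depend on $k$.

Assume that the lower derivatives are bounded. Since $S$ is smooth near $0$, the chain rule gives, on the circle $|p|=|a(t)|$,

$$D^k(S\circ W)=DS(W)D^k\psi+O(1)=(e^L+o(1))D^k\psi+O(1).$$

The map $D^k\psi$ takes values in $E_1$. Applying $P$ and $Q$ and using (12), we get

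$$\|D^kg\|\le o(1)\,m_k(t)+O(1),\qquad \|D^k(\psi\circ g)\|\le(q_0+o(1))\,m_k(t)+O(1).$$

On the other hand, for $k\ge2$,

$$D^k(\psi\circ g)=D^k\psi(g)(Dg,\dots,Dg)+D\psi(g)D^kg+O(1),$$

where $D\psi(g)$ is bounded. For $k=1$, only the first term is present. Since $Dg\to I$ and $q_0<q$, in both cases

$$m_k(t+1)\le q\,m_k(t)+O(1)$$

for all large $t$. Hence $m_k$ is bounded.

Thus $\psi$ and all its derivatives are Lipschitz on a punctured disc, and they extend continuously to $0$. Integration along rays shows that these extensions are the derivatives at $0$. So $\psi$ is $C^\infty$, and $\psi(p)=O(|p|^2)$ gives $D\psi(0)=0$.

Finally, extend $\psi$ to $\mathbb C$ by multiplying it by a smooth function that is supported in $|p|<r$ and equals $1$ on $|p|\le r/2$. The surface over this smaller disc is unchanged, and it is forward invariant because $|a|$ decreases. Taking $\varepsilon<r/2$ completes the proof of (b). ∎

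## 6. Attraction

Shrink $\varepsilon$ so that all the points below, which have size $O(\rho)$, lie over $|p|<r/2$. Put

$$a_n=Pv(n),\qquad d_n=\|v(n)-W(a_n)\|,\qquad \delta_n=a_{n+1}-g(a_n).$$

Since $S\circ W=W\circ g$, estimate (4) gives

$$v(n+1)-W(g(a_n))=e^L\big(v(n)-W(a_n)\big)+O(\rho d_n).$$

Here $v(n)-W(a_n)\in E_1$, so applying $P$ gives $|\delta_n|\le C\rho d_n$. As $W$ is Lipschitz, it follows that $d_{n+1}\le(q_0+C\rho)d_n\le qd_n$. Thus

$$d_n\le C\rho q^n,\qquad |\delta_n|\le C\rho^2q^n.$$

It remains to correct $(a_n)$ to an exact orbit of $g$. By (4), $G=g-\mathrm{id}$ has Lipschitz constant $O(\rho)$ on discs about $0$ of radius $O(\rho)$. On complex sequences with $|e_n|\le\rho q^n$, define

$$(Te)_n=\sum_{j\ge n}\big(\delta_j+G(a_j)-G(a_j+e_j)\big).$$

Then $|(Te)_n|\le C\rho^2q^n$, and $T$ has Lipschitz constant $O(\rho)$ in the norm $\sup_nq^{-n}|e_n|$. For small $\varepsilon$, it therefore has a fixed point $e$.

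Put $p_n=a_n+e_n$. Subtracting consecutive fixed-point equations gives $p_{n+1}=g(p_n)$. Hence the solution $\tilde v$ starting at $W(p_0)$ satisfies $\tilde v(n)=W(p_n)$, and

$$\|v(n)-\tilde v(n)\|\le d_n+C|e_n|\le C\rho e^{-\mu n}.$$

Estimate (4) extends this to all $t\ge0$. Also $|p_0-Pv_0|\le C\rho^2$, so $\|\tilde v(0)\|\le\rho+C\rho^2$. This proves (c).

If $p_0=0$, then $\tilde v=0$ and $v$ decays exponentially. Otherwise $\tilde v$ satisfies (11). Together with (c) and

$$\|\Sigma_{C_0}(t+t_0)-\Sigma_{C_0}(t)\|\le Ct_0t^{-3/2},$$

this gives (3). The condition $|Pv_0|>C\rho^2$ forces $p_0\ne0$. If $v_0\in\mathcal M\setminus\{0\}$, then (11) applies to $v$ itself. This proves (d) and completes the proof of the Theorem. ∎

## 7. The equation without shear

The remaining stability theorem of [PV], Theorem 5.4, concerns (1) without the term $\frac12h^2$. It follows from Lemma 1 alone.

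Put $v=h-c$. The proof of Lemma 1 is unchanged, and now every $[a]$ is an equilibrium. For small $v=[a]+z$ with $z\in E_1$, estimate (4) gives $Sv=[a]+e^Lz+O(\|v\|\|z\|)$. Hence

$$\|QSv\|\le q\|z\|,\qquad |PSv-a|\le(1-q)\|z\|.$$

So $|a|+\|z\|$ does not increase under $S$, and the solution is global. It is unique and regular as in (a). The same inequalities show that $Qv(n)\to0$ and that $Pv(n)$ converges to some $a_\infty$, both at rate $q^n$. By (4),

$$\|h(t)-c-[a_\infty]\|\le C\|v_0\|e^{-\mu t}\qquad(t\ge0),$$

which is the asserted exponential convergence to the set of circular steady states.
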